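\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{CorollaryA}[TheoremA]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\C P}
\def\GL{\operatorname{GL}}
\def\Fr{\operatorname{Fr}}
\def\diag{\operatorname{diag}}
\def\one{\mathbf{1}}
\def\cl{\mathcal{L}}
\def\cu{\mathcal{U}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[Product tori in closed symplectic manifolds]{Product tori in projective space and in closed symplectic manifolds}
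\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric fibres of $\CP^n$ up to Hamiltonian isotopy, for every $n$. From this we deduce the classification of product tori in a symplectic ball of any size, settling a case left open by Chekanov--Schlenk. We also classify the thin product tori of an arbitrary closed symplectic manifold, without assuming asphericity. The obstructions come from versal deformations, and the main point is that there are no others. Brendel's conjecture that Hamiltonian isotopic toric fibres are related by symmetric probes turns out to be true for $\CP^n$ and false in general.
\end{abstract}

\maketitle

\section{Introduction}

Chekanov~\cite{Che96} classified the product tori of $\C^n$ up to Hamiltonian isotopy. Every symplectic manifold contains copies of these tori, and in a toric manifold they include all regular fibres of the moment map. Our aim is to classify them in closed manifolds, where spheres give rise to additional isotopies.

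We start from the method by which Brendel--Piccirilli~\cite{BrePic26} study tori in the quadric. They deform a torus, identify its deformations with toric fibres by symplectic reduction, and read off lattice vectors from the germ of a numerical invariant. They use this to tell tori apart. We also use the identification in the opposite direction, to construct isotopies.

\subsection{Setup}
Let $\mu(z)=(\pi|z_1|^2,\ldots,\pi|z_n|^2)$, and let $T(a)=\mu^{-1}(a)\subset\C^n$ be the product torus of $a\in\R^n_{>0}$. For any vector $a$ with positive entries, set
\[
d(a)=\min_i a_i,\quad I(a)=\{i\mid a_i=d(a)\},\quad k(a)=\#I(a),\quad b(a)=\bigl(a_i-d(a)\bigr)_{i\notin I(a)},
\]
as well as $|a|=\sum_i a_i$ and $\|a\|=|a|+d(a)$. We write $d,k,b$ and $d',k',b'$ for the data of $a$ and $a'$. Chekanov's theorem says that $T(a)$ and $T(a')$ are Hamiltonian isotopic in $\C^n$ if and only if $d=d'$, $k=k'$, and the entries of $b$ and of $b'$ generate the same subgroup of $\R$. In that case we write $a\simeq a'$.

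For a subgroup $G\subset\R$ and $p,p'\in\R^m$, write
\[
p\sim_G p'\quad\text{if}\quad p'\in\GL(m;\Z)\,p+G^m.
\]
Let $s=|b|$, and let $\check b$ be obtained from $b$ by deleting its last entry. We define
\[
a\approx a'\quad\text{if}\quad |a|=|a'|,\quad d=d',\quad k=k',\quad \check b\sim_{s\Z}\check b'.
\]
The last condition is empty if $b$ has at most one entry. It does not depend on the order of the entries of $b$, since they add up to $s$.

Let $\CP^n(c)$ be projective space with lines of area $c$. Its toric fibres are indexed by the vectors $a=(a_0,\ldots,a_n)\in\R_{>0}^{n+1}$ with $|a|=c$, and we denote them by $T(a)$ too.

\subsection{Main results}
Our first result treats all toric fibres of projective space. Symmetric probes are recalled in Section~\ref{ssec:probes}.

\begin{TheoremA}\label{thm:A}
For toric fibres $T(a),T(a')\subset\CP^n(c)$, the following are equivalent:
\begin{enumerate}
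\item a symplectomorphism maps one to the other;
\item they are Hamiltonian isotopic;
\item they are related by a sequence of symmetric probes;
\item $a\approx a'$.
\end{enumerate}
\end{TheoremA}

For example, $T(1,2,2,5)$ and $T(1,2,3,4)$ are Hamiltonian isotopic in $\CP^3(10)$. On the other hand, $T(1,1,2,5)$ and $T(1,1,3,4)$ are not isotopic in $\CP^3(9)$, although their Chekanov invariants agree, because $1\not\equiv\pm2\pmod 5$. The proof views $b$ as the vector of gaps between points on a circle and moves these points one at a time.

\begin{TheoremA}\label{thm:B}
Let $|a|,|a'|<c$. The tori $T(a)$ and $T(a')$ are Hamiltonian isotopic in the open ball $B^{2n}(c)=\{\pi|z|^2<c\}$ if and only if
\begin{enumerate}
\item $a\simeq a'$ and $c>\max\{\|a\|,\|a'\|\}$, or
\item $a\approx a'$.
\end{enumerate}
\end{TheoremA}

Now let $(M,\omega)$ be any closed connected symplectic manifold of dimension $2n$. A \emph{chart} is a symplectic embedding $\varphi\colon\mu^{-1}(U)\to M$, where $U\subset\R^n_{\geqslant0}$ is relatively open and star-shaped about the origin. We set $T_\varphi(a)=\varphi(T(a))$ and
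\[
\sigma_d(S)=\omega(S)-d\,c_1(S),\qquad G_d=\sigma_d(\pi_2(M))\subset\R.
\]

\begin{TheoremA}\label{thm:C}
Let $\varphi,\varphi'$ be charts of $M$, and let $K\subset U$ and $K'\subset U'$ be compact. There is $\varepsilon>0$ such that for all $a\in K$ and $a'\in K'$ with $0<d,d'<\varepsilon$, the following are equivalent:
\begin{enumerate}
\item a symplectomorphism of $M$ maps $T_{\varphi'}(a')$ to $T_\varphi(a)$;
\item the two tori are Hamiltonian isotopic;
\item $d=d'$, $k=k'$ and $b\sim_{G_d}b'$.
\end{enumerate}
\end{TheoremA}

Only the smallest entry of $a$ has to be small, which is what we mean by \emph{thin}. In particular, Theorem~\ref{thm:C} classifies the fibres near the boundary of the moment polytope in every closed toric manifold, see Remark~\ref{rk:toric}. The proof places all thin product tori in a compact family of deformations of tori of Chekanov type, to which it applies an $h$-principle.

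\begin{CorollaryA}\label{cor:D}
The third Hirzebruch surface, with a suitable toric form, contains Hamiltonian isotopic toric fibres which are not related by any sequence of symmetric probes.
\end{CorollaryA}

\subsection{Comparison to previous work}
Chekanov--Schlenk~\cite{CheSch16} extended Chekanov's classification to tame symplectically aspherical manifolds. Two further parts of their paper are the closest predecessors of Theorems~\ref{thm:B} and~\ref{thm:C}.
\begin{enumerate}
\item They prove that condition (1) of Theorem~\ref{thm:B} is sufficient, and that its bound on $c$ is sharp when $|a|\neq|a'|$. They suggest that it is also sharp when $|a|=|a'|$, apart from permutations. Theorem~\ref{thm:B} confirms this for $n\leqslant3$, where $\approx$ only allows permutations. It refutes it for $n\geqslant4$: for instance, $T(1,2,2,5)$ and $T(1,2,3,4)$ are isotopic in every ball $B^8(c)$ containing them.
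\item They introduce the group $G_d$ and show that asphericity is needed, by constructing isotopies which change $b$ by elements of $G_d$. Their construction needs a fixed positive lower bound on the entries of $b$, and for some $M$ it restricts the spherical classes that may be used. Theorem~\ref{thm:C} removes both conditions and gives a complete classification.
\end{enumerate}

Toric fibres of $\CP^2$ were classified by Shelukhin--Tonkonog--Vianna~\cite{SheTonVia24}. Brendel~\cite{Bre25a} introduced symmetric probes as a source of isotopies, building on~\cite{AbrBorMcD14}. He conjectured that they account for all Hamiltonian equivalences of toric fibres, and proved this in several cases, including $\C^n$, $\CP^2$ and monotone $S^2\times S^2$. The non-monotone $S^2\times S^2$ was treated by Brendel--Schmitz~\cite{BreSch25}. To our knowledge, $\CP^n$ was open for all $n\geqslant3$. Corollary~\ref{cor:D} shows that the conjecture fails in general. In dimension four, Schmitz~\cite{Sch25} has constructed isotopies of toric fibres by almost toric methods, and such methods may give another proof of the corollary.

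The obstructions we use are essentially those of \cite{Che96,CheSch16,Bre25a}. What is new is that they are sufficient. We do not obtain an explicit $\varepsilon$ in Theorem~\ref{thm:C}, and we do not classify the fibres far from the boundary in a general toric manifold.

\subsection{Outline and conventions}
Section~\ref{sec:CPn} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:thin} proves Theorem~\ref{thm:C} and Corollary~\ref{cor:D}.

Tori are $T^m=\R^m/\Z^m$, and $\one=(1,\ldots,1)$. The symbol $\cong$ stands for Hamiltonian isotopy, compactly supported if the ambient space is open. For a product torus or toric fibre, $D_i$ is the class of the standard disk of area $a_i$ and Maslov index two, and $e_i=\partial D_i$. The $e_i$ are identified with the standard basis of $\Z^n$.

\section{Toric fibres in projective space}\label{sec:CPn}

\subsection{Versal deformations}
Let $F$ be a function on Lagrangian tori which is invariant under ambient symplectomorphisms. In a Weinstein chart of $L$, graphs of small cohomologous closed one-forms are Hamiltonian isotopic. Hence $F$ defines a germ at $0\in H^1(L;\R)$, see \cite{Che96} and \cite[\S2.1]{BrePic26}.

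\begin{lemma}\label{lem:germ}
Suppose that the germs of $F$ at $L$ and $L'$ are
\[
\xi\mapsto d+\min_{e\in E}\langle\xi,e\rangle\qquad\text{and}\qquad \xi\mapsto d'+\min_{e\in E'}\langle\xi,e\rangle,
\]
where $E\subset H_1(L)$ and $E'\subset H_1(L')$ are affinely independent sets. If a symplectomorphism $\psi$ maps $L'$ to $L$, then $d=d'$ and $\psi_*E'=E$.
\end{lemma}

\begin{proof}
The map $\psi$ carries Weinstein charts to Weinstein charts, so it identifies the two germs. The first germ determines $d$ and the convex hull of $E$, whose vertex set is $E$.
\end{proof}

In $\CP^n(c)$ we take for $F$ the $\Psi$-invariant. By \cite[Proposition~C]{SheTonVia24}, its value on a toric fibre is $\Psi(T(a))=d(a)$. Nearby fibres form a versal deformation of $T(a)$, so the germ at $T(a)$ is
\begin{equation}\label{eq:germ}
\xi\longmapsto d(a)+\min_{i\in I(a)}\langle\xi,e_i\rangle.
\end{equation}
Here $e_0=-(e_1+\cdots+e_n)$, and $e_0,\ldots,e_n$ are affinely independent.

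\begin{lemma}\label{lem:algebra}
Let $a,a'\in\R^N_{>0}$ with $d=d'$, and let $\phi$ be an automorphism of $\Z^N$. Suppose that $\phi$ maps the basis vectors indexed by $I(a')$ onto those indexed by $I(a)$, that $\phi(\one)=\one$, and that
\[
\langle a-d\one,\phi v\rangle=\langle a'-d\one,v\rangle\qquad\text{for all }v\in\Z^N.
\]
Then $a\approx a'$.
\end{lemma}

\begin{proof}
We have $k=k'$, and $v=\one$ gives $|a|=|a'|$. Divide by the basis vectors indexed by $I(a')$ and by $I(a)$, respectively. The transpose of the induced isomorphism is a matrix $g\in\GL(N-k;\Z)$ with $b'=gb$. Since $\phi(\one)=\one$, the matrix $g$ preserves the sum of the coordinates. It is therefore block triangular in the coordinates $(\check b,s)$, which gives $\check b\sim_{s\Z}\check b'$.
\end{proof}

\subsection{Symmetric probes}\label{ssec:probes}
A \emph{symmetric probe} in a moment polytope is a segment with primitive integral direction $v$ which meets the boundary exactly in its two endpoints. Each endpoint must lie in the interior of a facet whose primitive normal pairs to $\pm1$ with $v$. Two interior points are \emph{related} by the probe if they are exchanged by the reflection in its midpoint.

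The reduced space of a symmetric probe is a smooth two-sphere. Lifting a rotation of this sphere shows that fibres over related points are Hamiltonian isotopic, by an isotopy supported near the preimage of the probe~\cite{AbrBorMcD14,Bre25a}.

On vectors $b$ with positive entries, consider permutations and the following \emph{transfer} on three of the entries:
\begin{equation}\label{eq:transfer}
(t,u,w)\longmapsto(t,u-t,w+t),\qquad u>t.
\end{equation}
We write $b\leftrightarrow b'$ for the equivalence relation generated by these operations.

\begin{lemma}\label{lem:probes}
If $d=d'$, $k=k'$ and $b\leftrightarrow b'$, then $a$ and $a'$ are related by a sequence of symmetric probes in the simplex $\{x\in\R^N_{\geqslant0}\mid |x|=|a|\}$.
\end{lemma}

\begin{proof}
A transposition of two entries of $a$ is realized by the probe whose direction has entries $1$ and $-1$ in these two places. For a transfer, consider four entries $(d,d+t,d+u,d+w)$ of $a$. Let $v$ be $(1,-1,-1,1)$ in these places and zero elsewhere. The segment $a+\tau v$ with $-d\leqslant\tau\leqslant t+d$ ends at
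\[
(0,\,2d+t,\,2d+u,\,w)\qquad\text{and}\qquad(2d+t,\,0,\,u-t,\,2d+w+t).
\]
Each endpoint has exactly one zero entry, so the segment is a symmetric probe. It relates $\tau=0$ to $\tau=t$, where the four entries are $(d+t,d,d+u-t,d+w+t)$.
\end{proof}

\subsection{Points on a circle}
Fix $s>0$. A subset $S\subset\R/s\Z$ with $l$ elements cuts the circle into $l$ arcs, whose lengths form its \emph{gap vector}. We write $S\leftrightarrow S'$ if the gap vectors are equivalent, and $\langle S\rangle$ for the subgroup generated by $S$.

\begin{lemma}\label{lem:insert}
Let $C\subset\R/s\Z$ be a finite set containing $0$, and let $p,p'\notin C$ satisfy $p'\in\pm p+\langle C\rangle$. Then $C\cup\{p\}\leftrightarrow C\cup\{p'\}$.
\end{lemma}

\begin{proof}
Let $c_1\geqslant\cdots\geqslant c_r$ be the gaps of $C$. They generate the preimage $\Gamma\subset\R$ of $\langle C\rangle$. For $0<t<c_j$, let $[j,t]$ be the vector obtained by splitting $c_j$ into $t$ and $c_j-t$. A permutation gives $[j,t]\leftrightarrow[j,c_j-t]$. For $j\neq1$, the transfer $(t,c_1,c_j-t)\mapsto(t,c_1-t,c_j)$ gives $[j,t]\leftrightarrow[1,t]$.

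Write $[t]=[1,t]$, and regard $t$ as a non-zero element of $\R/c_1\Z$. Then $[t]\leftrightarrow[-t]$. We claim that
\begin{equation}\label{eq:step}
[t]\leftrightarrow[t-c_j]\quad\text{whenever $t$ and $t-c_j$ are non-zero in $\R/c_1\Z$.}
\end{equation}
We may assume that $j\neq1$ and $0<t<c_1$. If $t>c_j$, use the transfer
\[
(c_j,t,c_1-t)\mapsto(c_j,t-c_j,c_1-t+c_j).
\]
If $t<c_j$, then $[t]\leftrightarrow[j,t]\leftrightarrow[j,c_j-t]\leftrightarrow[c_j-t]\leftrightarrow[t-c_j]$. This proves~\eqref{eq:step}.

Now let $t,t'\in\R/c_1\Z$ be non-zero and congruent modulo $\Gamma$. Join them by a path whose steps are non-zero elements of the form $\pm c_j$. By~\eqref{eq:step}, the class of $[\,\cdot\,]$ is unchanged along every step which avoids $0$. Suppose that the path has consecutive vertices $u,0,u'$. Both $u$ and $u'$ are then of the form $\pm c_j$. If $u+u'=0$, we already know that $[u]\leftrightarrow[u']$. Otherwise, \eqref{eq:step} gives $[u]\leftrightarrow[u+u']\leftrightarrow[u']$. Thus $[t]\leftrightarrow[t']$.

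Finally, the gap vector of $C\cup\{p\}$ is some $[j,t]$ with $t\equiv p$ modulo $\Gamma$, and likewise for $p'$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:circle}
Let $b,b'\in\R^l_{>0}$ with $|b|=|b'|=s$. If $\check b\sim_{s\Z}\check b'$, then $b\leftrightarrow b'$.
\end{proposition}

\begin{proof}
Let $m=l-1$, and let $p\in(\R/s\Z)^m$ consist of the partial sums $p_j=b_1+\cdots+b_j$. The set $\{0,p_1,\ldots,p_m\}$ has gap vector $b$. Define $p'$ similarly. By assumption, $p$ and $p'$ lie in one orbit of $\GL(m;\Z)$. All tuples in this orbit generate the same subgroup $H\subset\R/s\Z$, which has at least $l$ elements.

A tuple $q$ in the orbit may have repeated or zero entries. We therefore call an $l$-element subset of $H$ a \emph{completion} of $q$ if it contains $0,q_1,\ldots,q_m$. Any two completions of $q$ are equivalent. Indeed, we can pass from one to the other by exchanging the additional points one at a time. The points which are kept generate $H$, so Lemma~\ref{lem:insert} applies to each exchange.

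The group $\GL(m;\Z)$ is generated by the operations which replace one entry $q_i$ by $q_i'=-q_i$ or by $q_i'=q_i\pm q_j$. It remains to show that $q$ and the resulting tuple $q'$ have equivalent completions. Let $C=\{0\}\cup\{q_j\mid j\neq i\}$.
\begin{enumerate}
\item If $\#C\leqslant l-2$, then $C\cup\{q_i,q_i'\}$ extends to a common completion.
\item If $\#C=l-1$ and $\langle C\rangle=H$, then each completion adds one point of $H$ to $C$, and Lemma~\ref{lem:insert} applies.
\item If $\#C=l-1$ and $\langle C\rangle\neq H$, then $q_i,q_i'\notin\langle C\rangle$. The completions are $C\cup\{q_i\}$ and $C\cup\{q_i'\}$, and Lemma~\ref{lem:insert} applies because $q_i'\in\pm q_i+\langle C\rangle$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The classification in projective space and in balls}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:circle} and Lemma~\ref{lem:probes} show that (4) implies (3). We have recalled that (3) implies (2), which implies (1).

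Let $\psi$ be a symplectomorphism mapping $T(a')$ to $T(a)$. It induces an automorphism $\phi$ of the group $\Z^{n+1}$ with basis $D_0,\ldots,D_n$, namely
\[
\phi\colon H_2(\CP^n,T(a'))\to H_2(\CP^n,T(a)).
\]
This map preserves area and Maslov index, and it fixes the class $\one$ of a line. By \eqref{eq:germ} and Lemma~\ref{lem:germ}, we have $d=d'$, and $\psi_*$ maps $\{e_j\}_{j\in I(a')}$ onto $\{e_i\}_{i\in I(a)}$. If $\psi_*e_j=e_i$, then $\phi(D_j)-D_i$ is a multiple of the line with Maslov index zero, so $\phi(D_j)=D_i$. The functional $a-d\one$ is the area minus $d/2$ times the Maslov index. Lemma~\ref{lem:algebra} now gives (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (1) is sufficient by \cite[Theorem~1.1]{CheSch16}. If (2) holds, Proposition~\ref{prop:circle} and Lemma~\ref{lem:probes} provide probes inside the hyperplane $|x|=|a|$. These are symmetric probes for the ball, so (2) is sufficient.

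Conversely, let $\psi$ be a compactly supported Hamiltonian diffeomorphism of the ball mapping $T(a')$ to $T(a)$. If $c>\max\{\|a\|,\|a'\|\}$, then (1) holds by Chekanov's theorem. Otherwise, we may assume that $c\leqslant\|a\|$.

For every $\tilde c\geqslant c$, the map $\psi$ extends to $\CP^n(\tilde c)$, in which $T(a)$ is the fibre over $(\tilde c-|a|,a)$. Taking $\tilde c$ large, Lemma~\ref{lem:germ} shows that $d=d'$ and that $\psi_*$ maps $\{e_j\}_{j\in I(a')}$ onto $\{e_i\}_{i\in I(a)}$. Now take $\tilde c=c$. Since $c-|a|\leqslant d$, the class $e_0$ occurs in the germ of $T(a)$. Hence $e_0=\psi_*e_j$ for some $0\leqslant j\leqslant n$. The Maslov class in $\C^n$ takes the value $-2n$ on $e_0$ and the value $2$ on the other $e_j$, so $j=0$. Thus $\psi_*$ fixes $\one=-e_0$. Since it also preserves the area and Maslov classes in $\C^n$, Lemma~\ref{lem:algebra} gives $a\approx a'$.
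\end{proof}

\section{Thin tori in closed symplectic manifolds}\label{sec:thin}

Fix a chart $\varphi$ and a compact set $K\subset U$, enlarged so that $0\in K$. Let $K_r$ be the set of points of $\R^n_{\geqslant0}$ at distance at most $r$ from $K$ in the maximum norm. We fix $r>0$ with $K_{10r}\subset U$, and make the same choices for $\varphi'$.

\subsection{The displacement energy germ}
In a general manifold it is more convenient to take for $F$ the displacement energy $e$. The following computation is standard, compare~\cite{CheSch16}.

\begin{lemma}\label{lem:energy}
There is $\varepsilon>0$ such that $e(T_\varphi(a))=d(a)$ for all $a\in K_r$ with $0<d(a)<\varepsilon$.
\end{lemma}

\begin{proof}
A circle enclosing area $d$ can be displaced inside the disk of area $3d$ with energy arbitrarily close to $d$. Apply this to the smallest factor of $T(a)$, and cut off the Hamiltonian by a function of the other components of $\mu$. For $3d<r$, this gives $e\leqslant d$.

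Choose a compatible almost complex structure $J$ on $M$ which is standard on $W=\varphi(\mu^{-1}(K_{10r}))$. By Chekanov~\cite{Che98}, the displacement energy is at least the smallest area of a non-constant $J$-holomorphic sphere or disk with boundary on the torus. A non-constant disk contained in $W$ is a holomorphic disk in $\C^n$. Its area is a non-trivial combination of the $a_i$ with non-negative integer coefficients, so it is at least $d$. By monotonicity, there is $\hbar>0$, independent of $a\in K_r$, which bounds from below the areas of all non-constant spheres and of all disks leaving $W$. Hence $e\geqslant d$ if $d<\hbar$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
In Theorem~\ref{thm:C}, condition (1) implies condition (3).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:energy}, the germ of $e$ at either torus is given by~\eqref{eq:germ}. Let $\psi$ map $T_{\varphi'}(a')$ to $T_\varphi(a)$, and write $\psi_*e_j=\sum_ig_{ji}e_i$. Lemma~\ref{lem:germ} shows that $d=d'$ and $k=k'$, and that the block of $g$ with $j\notin I(a')$ and $i\notin I(a)$ is invertible over $\Z$. The exact homotopy sequence of the pair gives spherical classes $S_j$ with
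\[
\psi_*D_j=\sum_ig_{ji}D_i+S_j.
\]
Evaluating the area minus $d/2$ times the Maslov index, we find
\[
a_j'-d=\sum_{i\notin I(a)}g_{ji}(a_i-d)+\sigma_d(S_j).\qedhere
\]
\end{proof}

\subsection{Tubes}
Fix $1\leqslant k\leqslant n$ and let $m=n-k$. Our model space is $T^m\times\R^m\times\C^k$, with coordinates $(\theta,p,w)$ and symplectic form $\sum_jdp_j\wedge d\theta_j+\omega_0$. Let $\Fr(M)$ be the bundle of symplectic frames of $M$, which is connected. A symplectic embedding $\Phi$ of a neighbourhood of the \emph{core} $T^m\times\{p\}\times\{0\}$ has a \emph{frame map}
\[
\widehat\Phi_p\colon T^m\to\Fr(M),\qquad\theta\mapsto d\Phi(\theta,p,0).
\]
The \emph{flux} of a homotopy of maps from $T^m$ to $M$, or to $\Fr(M)$, is the vector in $\R^m$ of the symplectic areas swept out in $M$ by the coordinate circles. The sign is such that translating $p$ by $\xi$ has flux $\xi$. The flux of a path of embeddings means the flux of its restriction to the core.

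\begin{definition}
A \emph{tube} over an open set $V\subset\R^m$ is a symplectic embedding
\[
\Phi\colon T^m\times V\times B^{2k}(\rho)\to M,\qquad\rho>0,
\]
such that for every $p\in V$ there is a homotopy of flux $p$ from a constant map to $\widehat\Phi_p$. For small $d$, we set
\[
L_\Phi(p,d)=\Phi\bigl(T^m\times\{p\}\times T(d,\ldots,d)\bigr).
\]
\end{definition}

The obvious tube containing $T(a)$ degenerates when an entry of $b$ tends to zero. The next lemma repairs this by moving a circle in a reduced space, as in \cite[\S2.3]{BrePic26} and earlier in \cite{CheSch10,Bre25b}. The torus $L_\Phi(0,d)$ that it produces is of Chekanov type, and the product tori appear among its deformations.

\begin{lemma}\label{lem:chart}
Let $Z=\{p\in\R^m_{\geqslant0}\mid(0,p)\in K_r\}$. There are a tube $\Phi$ over a neighbourhood of $Z$ and $\varepsilon>0$ with the following property. If $a\in K$ has $I(a)=\{1,\ldots,k\}$ and $0<d<\varepsilon$, then $b\in Z$ and $T_\varphi(a)\cong L_\Phi(b,d)$.
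\end{lemma}

\begin{proof}
On the set where $p_j+\pi|w_1|^2>0$ for all $j$, define $\Theta(\theta,p,w)=z\in\C^n$ by
\[
z_1=e^{-2\pi i(\theta_1+\cdots+\theta_m)}w_1,\qquad z_i=w_i\ \ (2\leqslant i\leqslant k),\qquad z_{k+j}=\sqrt{p_j/\pi+|w_1|^2}\;e^{2\pi i\theta_j}.
\]
In action-angle coordinates one sees that $\Theta$ is a symplectic embedding. Moreover,
\[
T(a)=\Theta\bigl(T^m\times\{b\}\times T(d,\ldots,d)\bigr).
\]
Let $w_0=(\sqrt{r/\pi},0,\ldots,0)$ and set $\Phi(\theta,p,w)=\varphi\circ\Theta(\theta,p,w+w_0)$. This is defined for $p$ within distance $r/2$ of $Z$ and for small $w$.

Let $d<r$. Then $(0,b)=a-d\one\in K_r$. Translate the factor $T(d,\ldots,d)$ by $tw_0$ for $0\leqslant t\leqslant1$. Since all $b_j$ are positive, the torus stays in the domain of $\Theta$. Since $\pi|w_1|^2<4r$ throughout, its image stays in $\mu^{-1}(K_{10r})$. The isotopy is exact, so $T_\varphi(a)\cong L_\Phi(b,d)$.

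It remains to check that $\Phi$ is a tube. In the chart, its frame map is $\theta\mapsto(R_\theta z,R_\theta A)$ for a point $z$ and a frame $A$, where
\[
R_\theta=\diag\bigl(e^{-2\pi i(\theta_1+\cdots+\theta_m)},1,\ldots,1,e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_m}\bigr).
\]
Moving radially from the origin to $z$ has flux $\bigl(\mu_{k+j}(z)-\mu_1(z)\bigr)_j=p$. Over the origin we are left with the map $\theta\mapsto R_\theta$ into $U(n)$. As permutation matrices can be joined to the identity, any map $\diag(u_1,\ldots,u_n)$ is homotopic to $\diag(u_1\cdots u_n,1,\ldots,1)$. Since $\det R_\theta=1$, our map is null-homotopic within the fibre.
\end{proof}

For $N\in\Z^m$, the \emph{twist}
\[
\tau_N(\theta,p,w)=\bigl(\theta,\;p-\pi|w_1|^2N,\;e^{2\pi i\langle N,\theta\rangle}w_1,w_2,\ldots,w_k\bigr)
\]
is a symplectomorphism of the model space. We use it first to show that any amount of flux can be absorbed near a core.

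\begin{lemma}\label{lem:flux}
Let $\cu$ be a neighbourhood of a core, and let $c\colon[0,1]\to\R^m$ be a smooth path vanishing near $0$. There are a smaller neighbourhood $\cu'$ and a smooth path of symplectic embeddings $\Xi_t\colon\cu'\to\cu$, starting at the inclusion, whose flux up to time $t$ is $c(t)$. If $c$ vanishes near $1$, we can arrange that $\Xi_1$ is the inclusion.
\end{lemma}

\begin{proof}
We may assume that the core lies at $p=0$. For $u\in\R$, let $A_{N,u}$ be the translation by $\pi u^2N$ in $p$ and by $u$ in $w_1$, and set
\[
\Xi_{N,u}=\tau_N\circ A_{N,u}\circ\tau_{-N}.
\]
This is the identity for $u=0$, and the path from $0$ to $u$ has flux $\pi u^2N$. It sends $(\theta,0,0)$ to the point with the same $\theta$, with $p=0$ and with $w=(ue^{2\pi i\langle N,\theta\rangle},0,\ldots,0)$. Hence there is $u_0>0$, \emph{independent of $N$}, such that the core is mapped into $\cu$ for all $|u|\leqslant u_0$.

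Let $f$ be a smooth function on $[0,1]$. Take $N=\pm\nu e_j$ and $u(t)=f(t)/\sqrt{\pi\nu}$, with $\nu$ so large that $|u|\leqslant u_0$. We obtain a path of embeddings of a smaller neighbourhood into $\cu$, which has flux $\pm f(t)^2e_j$ and is the inclusion wherever $f$ vanishes.

Choose a function $\chi$ equal to $1$ on the support of $c$ and vanishing near $0$, and also near $1$ if $c$ does. Then
\[
c_j=\bigl(\tfrac12\chi\,(c_j+1)\bigr)^2-\bigl(\tfrac12\chi\,(c_j-1)\bigr)^2.
\]
Apply the construction to these $2m$ functions one after the other, each time inside the neighbourhood obtained in the previous step, and compose the resulting paths.
\end{proof}

We need the following form of Gromov's $h$-principle, see \cite[\S3.4.2]{Gro86} and \cite[\S14.1]{EliMis02}. Let $\Sigma$ be a closed manifold with $\dim\Sigma<n$. Consider the space of fibrewise injective bundle maps $T\Sigma\to TM$ with isotropic image whose base map pulls $[\omega]$ back to zero. The inclusion of the space of isotropic immersions into this space is a weak homotopy equivalence.

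\begin{proposition}\label{prop:tubes}
Every $\beta\in\R^m$ has a neighbourhood over which there is a tube. If $\Phi,\Phi'$ are tubes over $V,V'$ and $Z\subset V\cap V'$ is compact, there is $\varepsilon>0$ such that
\[
L_\Phi(p,d)\cong L_{\Phi'}(p,d)\qquad\text{for all }p\in Z\text{ and }0<d<\varepsilon.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:chart} gives a tube $\Phi$ over a neighbourhood of $0$. Apply Lemma~\ref{lem:flux} to a path with $c(1)=\beta$. Then $(\theta,p,w)\mapsto\Phi\circ\Xi_1(\theta,p-\beta,w)$ is a tube over a neighbourhood of $\beta$.

For the second claim, by compactness it suffices to find, for each $\beta\in Z$, a Hamiltonian diffeomorphism $h$ with $h\circ\Phi=\Phi'$ near the core at $\beta$.

Since $\Fr(M)$ is connected, the two homotopies in the definition of a tube combine to a homotopy of flux zero from $\widehat\Phi_\beta$ to $\widehat\Phi'_\beta$. Keeping only the images of the vectors $\partial_{\theta_j}$, we obtain a path of isotropic injections $TT^m\to TM$ with null-homotopic base maps. Since $m<n$, the $h$-principle deforms it, with fixed endpoints, to a path of isotropic immersions $f_t$.

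We have $2m+1<2n$, so a generic such path consists of embeddings. The required perturbations are obtained by moving small pieces of $T^m$ separately by Hamiltonian isotopies. The bundle $\Fr(M)$ fibres over the bundle of isotropic $m$-frames. By homotopy lifting, the $df_t$ therefore extend to a path of frame maps from $\widehat\Phi_\beta$ to $\widehat\Phi'_\beta$.

Extend the $f_t$ to smooth embeddings of a neighbourhood of the core which have these frame maps and agree with $\Phi$ and $\Phi'$ at the two ends. Moser's argument, which does not alter maps that are already symplectic, turns them into a path of symplectic embeddings $\Phi_t\colon\cu\to M$ from $\Phi$ to $\Phi'$. We take it to be constant near $t=0$ and $t=1$.

Let $c(t)$ be the flux of $\Phi_t$ up to time $t$. Flux is invariant under homotopies with fixed endpoints, so $c(1)=0$. Let $\Xi_t$ be the path given by Lemma~\ref{lem:flux} for $-c$, restricted to a product of $T^m$ with a ball. The path $\Phi_t\circ\Xi_t$ joins $\Phi$ to $\Phi'$ and has zero flux at all times. The closed one-forms generating it are thus exact. Cutting off their primitives yields $h$.
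\end{proof}

There are two ways of viewing the same tori in a different tube.

\begin{lemma}\label{lem:newtubes}
Let $\Phi$ be a tube over $V$, and let $V_0$ be open with compact closure in $V$.
\begin{enumerate}
\item For $g\in\GL(m;\Z)$, there is a tube $\Phi^g$ over $gV$ with $L_{\Phi^g}(gp,d)=L_\Phi(p,d)$.
\item For $S\in\pi_2(M)$ and $1\leqslant j\leqslant m$, there is a tube $\Phi^{S,j}$ over $V_0+\omega(S)e_j$ with
\[
L_{\Phi^{S,j}}\bigl(p+\sigma_d(S)e_j,\,d\bigr)=L_\Phi(p,d)
\]
whenever the left-hand side is defined.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), set $\Phi^g(\theta,p,w)=\Phi(g^{T}\the,g^{-1}p,w)$. The frame maps change by a reparametrization of $T^m$ and by a constant matrix, and the flux transforms by $g$.

For (2), let $N=-c_1(S)e_j$ and set
\[
\Phi^{S,j}(\theta,p,w)=\Phi\circ\tau_N\bigl(\theta,\,p-\omega(S)e_j,\,w\bigr),
\]
on a smaller ball in $\C^k$. The identity between the tori follows from the formula for $\tau_N$. The frame map at $p$ is
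\[
\theta\longmapsto\widehat\Phi_{p-\omega(S)e_j}(\theta)\cdot\gamma(\theta_j),
\]
where the loop $\gamma$ rotates the $w_1$-line $-c_1(S)$ times. Since $\Phi$ is a tube, this map is reached with flux $p-\omega(S)e_j$ from the map $\theta\mapsto A\cdot\gamma(\theta_j)$, for some frame $A$.

Represent $S$ by a disk whose boundary is mapped to the base point of $A$, and trivialize $TM$ over this disk. Along the boundary, the trivialization differs from $A$ by a loop whose determinant has degree $-c_1(S)$. Hence the loop $A\cdot\gamma$ bounds a disk in $\Fr(M)$ projecting to $S$. So $\theta\mapsto A\cdot\gamma(\theta_j)$ is reached from a constant map with flux $\omega(S)e_j$. The total flux is $p$, as required.
\end{proof}

\subsection{The classification of thin tori}
Each use of Proposition~\ref{prop:tubes} may decrease $\varepsilon$. We must therefore work with finitely many operations and a bounded set of parameters. An \emph{elementary move} on $\R^m$ permutes the entries, changes the sign of one entry, or adds $\pm$ one entry to another.

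\begin{lemma}\label{lem:bounded}
Let $\gamma_1,\ldots,\gamma_\ell\in[-C,C]$ generate the group $G$, and let $b,b'\in[-C,C]^m$ satisfy $b\sim_Gb'$. Then $b$ can be joined to $b'$ inside $[-2C,2C]^m$ by elementary moves and by adding some $\pm\gamma_i$ to one entry at a time.
\end{lemma}

\begin{proof}
Suppose first that one of the generators, say $\gamma$, is non-zero. Take any sequence of moves from $b$ to $b'$. After each move, bring the altered entry back into $[-C,C]$ by repeatedly adding $\pm\gamma$. The new sequence stays in $[-2C,2C]^m$, and it agrees with the old one modulo $\gamma\Z^m$. Its endpoint can be joined to $b'$ by further steps $\pm\gamma$ inside $[-C,C]^m$.

Now let $G=0$. We use induction on $m$, the case $m\leqslant1$ being clear. Write $b'=gb$, and let $u$ be the first row of $g$. It is primitive, and $\langle u,b\rangle=b_1'$. Applying moves to $b$ and their inverses to the columns of $g$ preserves these relations. After sign changes we have $u\geqslant0$.

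Suppose that the support of $u$ has at least two elements. Then it contains $i\neq j$ with $|b_i+b_j|\leqslant C$. This is clear if $b_ib_j\leqslant0$ for some pair in the support. Otherwise all these entries have the same sign, and $|b_i+b_j|\leqslant|\langle u,b\rangle|\leqslant C$ for every pair. Say $u_i\geqslant u_j$. Replacing $b_j$ by $b_j+b_i$ replaces $u_i$ by $u_i-u_j$, which decreases $|u|$ and keeps $b$ in $[-C,C]^m$.

After finitely many such steps and a permutation, $u=(1,0,\ldots,0)$. Then $b_1=b_1'$ and
\[
(b_2,\ldots,b_m)\sim_{b_1\Z}(b_2',\ldots,b_m').
\]
Adding $\pm b_1$ to another entry is an elementary move. We conclude by the first case if $b_1\neq0$, and by induction if $b_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\step{Step 0: Outline.} By Proposition~\ref{prop:obstruction}, it remains to show that (3) implies (2). There are finitely many values of $k$, and finitely many ways to permute the coordinates of the two charts. So we may fix $k$ and assume that $I(a)=I(a')=\{1,\ldots,k\}$. We define isotopy classes $\cl(p,d)$ for $p$ in a cube, show that they are invariant under the moves of Lemma~\ref{lem:bounded}, and locate the two product tori among them. The number $\varepsilon\leqslant1$ is decreased finitely many times, independently of $a$ and $a'$.

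\step{Step 1: The model tori.} Choose spheres $S_1,\ldots,S_\ell$ generating the image of $\pi_2(M)$ in the finitely generated group $H_2(M)$. Let $C$ bound the entries of the points of $K$ and $K'$, as well as the numbers $|\sigma_d(S_i)|$ for $0\leqslant d\leqslant1$. Set $Q=[-2C,2C]^m$.

By Proposition~\ref{prop:tubes}, there are finitely many tubes $\Phi_\alpha$ over sets $V_\alpha$, and compact sets $Z_\alpha\subset V_\alpha$ which cover $Q$. For $p\in Q\cap Z_\alpha$, let $\cl(p,d)$ be the Hamiltonian isotopy class of $L_{\Phi_\alpha}(p,d)$. Applying the same proposition to the sets $Z_\alpha\cap Z_{\alpha'}$, we see that this is independent of $\alpha$ when $d<\varepsilon$.

\step{Step 2: Invariance.} Let $g$ be an elementary move. Compare the tubes $\Phi_\alpha^g$ and $\Phi_{\alpha'}$ over the compact set $gZ_\alpha\cap Z_{\alpha'}$. Proposition~\ref{prop:tubes} and Lemma~\ref{lem:newtubes} give
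\[
\cl(gp,d)=\cl(p,d)\qquad\text{for }p,gp\in Q\text{ and }d<\varepsilon.
\]
Next, let $S$ be one of the $S_i$. Choose $\Phi_\alpha^{S,j}$ to be defined over a compact neighbourhood $Z'$ of $Z_\alpha+\omega(S)e_j$. For small $d$, the set $Z'$ contains $Z_\alpha+\sigma_d(S)e_j$. Comparing $\Phi_\alpha^{S,j}$ and $\Phi_{\alpha'}$ over $Z'\cap Z_{\alpha'}$ gives
\[
\cl\bigl(p+\sigma_d(S)e_j,\,d\bigr)=\cl(p,d)
\]
whenever both parameters lie in $Q$ and $d<\varepsilon$. This step involves only finitely many comparisons.

\step{Step 3: Conclusion.} Compare the tubes of Lemma~\ref{lem:chart} for $\varphi$ and $\varphi'$ with the $\Phi_\alpha$. For $d<\varepsilon$, this shows that $T_\varphi(a)$ belongs to $\cl(b,d)$ and that $T_{\varphi'}(a')$ belongs to $\cl(b',d)$. If $b\sim_{G_d}b'$, apply Lemma~\ref{lem:bounded} with $\gamma_i=\sigma_d(S_i)$. By Step~2, we obtain $\cl(b,d)=\cl(b',d)$.
\end{proof}

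\subsection{Toric manifolds}

\begin{remark}\label{rk:toric}
Let $M$ be a closed toric manifold with polytope $\Delta=\{\ell_i\geqslant0\}$. For a vertex $v$, remove from $\Delta$ the facets not containing $v$. In the coordinates $\ell_i$ given by the facets through $v$, the result is a convex relatively open set $U_v\subset\R^n_{\geqslant0}$ containing the origin. It defines a chart whose product tori are toric fibres. Choose compact sets $K_v\subset U_v$ covering $\Delta$. Applied to all pairs of vertices, Theorem~\ref{thm:C} gives an $\varepsilon>0$ for which it classifies all fibres with $\min_i\ell_i<\varepsilon$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Consider the Hirzebruch surface with polytope
\[
\Delta=\{x_1\geqslant0,\quad0\leqslant x_2\leqslant2,\quad x_1+3x_2\leqslant7\},
\]
and the point $x=\bigl(\tfrac12(7-3d),\,d\bigr)$ for $0<d<1$. It is the midpoint of the horizontal symmetric probe through it.

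No other symmetric probe passes through $x$. Indeed, $x$ has integral affine distance $\tfrac12(7-3d)>2$ from both the left edge and the slanted edge. A non-horizontal probe from $x$ to one of these edges would change $x_2$ by more than $2$, which is impossible. So both of its endpoints lie on the horizontal edges, and its direction is $(q,1)$ for some $q\in\Z$. It then reaches the line $x_2=2$ at
\[
x_1=\tfrac12(7-3d)+q(2-d).
\]
This is larger than $1$ for $q\geqslant-1$ and negative for $q\leqslant-2$, whereas the top edge is $0\leqslant x_1\leqslant1$. Thus $x$ is related by probes only to itself.

The sphere over the left edge has area $2$ and Chern number $2$, so $2-2d\in G_d$. For small $d$, the points $x$ and $x'=x-(2-2d,0)$ lie in a fixed compact subset of the chart at the origin. Both have $k=1$ and smallest entry $d$, and their values of $b$ differ by $2-2d$. By Theorem~\ref{thm:C}, the fibres over $x$ and $x'$ are Hamiltonian isotopic.
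\end{proof}

\end{document}
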